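\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
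\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title[Jordan property]{Jordan property for automorphism groups of iterated fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible complex space and $Z\subseteq X$ a non-empty compact analytic subset. We prove that $\Aut(X,Z)$ is strongly Jordan as soon as $\Aut(Z)$ is Jordan. We prove that the latter holds whenever $Z$ can be reduced to a point by finitely many meromorphic fibrations whose general fibres are in Fujiki's class $\cC$ or have dimension at most two. This extends the theorem of Meng, Perroni and Zhang, in which $Z$ itself is in class $\cC$, and settles their question on vector bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All complex spaces are reduced and all manifolds are connected. A \emph{variety} is an irreducible complex space. A property of the \emph{general} point or fibre is one that holds outside a proper closed analytic subset.

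A group is \emph{Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index. It is \emph{strongly Jordan} if, in addition, its finite abelian subgroups have a bounded number of generators. The model is Jordan's theorem on $\GL_n(\C)$. A central problem in the subject is whether $\Aut(X)$ is Jordan for every compact complex manifold $X$; see the survey \cite{LMZ}.

The answer is positive for projective varieties by Meng and Zhang \cite{MZ18}, and for compact K\"ahler manifolds by Kim \cite{Kim18} and Popov \cite{Pop18}. Meng, Perroni and Zhang \cite[Theorem 1.1]{MPZ22} considered a complex manifold $X$ with a non-empty compact subspace $Z$ in Fujiki's class $\cC$. They proved that the group $\Aut(X,Z)$ of automorphisms of $X$ preserving $Z$ is strongly Jordan. Jia and Meng \cite[Corollary 1.4]{JM} then bounded the torsion subgroups of $\Aut(F)/\Aut_0(F)$ for every manifold $F$ in class $\cC$. In particular such a manifold satisfies the following condition:
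\begin{equation}\tag{L}
\sup\{[G:G\cap\Aut_0(F)] \mid G\le \Aut(F) \text{ finite}\}<\infty .
\end{equation}

Outside class $\cC$, the Jordan property has been established family by family: for surfaces \cite{PS21}, Hopf manifolds \cite{Sav}, Bogomolov--Guan manifolds \cite{BKKY}, parallelizable manifolds \cite{Gol}, and $n$-dimensional varieties of Kodaira dimension at least $n-2$ \cite{Log}. The obstacle to an induction on dimension is that an extension of Jordan groups need not be Jordan. Even the passage from a manifold to a vector bundle over it was left open in \cite[Question 3.2]{MPZ22}.

We remove this obstacle for a large class of fibres. Say that a compact variety $Z$ is in \emph{class $\cT$} if there are dominant meromorphic maps of compact varieties
\begin{equation}\label{eq-tower}
Z=Z_m\dto Z_{m-1}\dto\cdots\dto Z_0=\{\text{point}\}
\end{equation}
such that, for each $i$, the general fibre of $Z_i\dto Z_{i-1}$ is in class $\cC$ or has dimension at most two. The length $m$ is arbitrary, and the maps are not assumed to be compatible with any automorphism.

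Class $\cT$ contains class $\cC$ and all surfaces. It is closed under products and under passing to the total space of a possibly degenerating family of tori. Thus it contains all iterated torus bundles over K\"ahler manifolds. It also contains manifolds of arbitrarily large dimension with no non-constant meromorphic map to a space in class $\cC$, for instance products of Inoue surfaces. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $X$ be a variety, not necessarily compact or smooth, and let $Z\subseteq X$ be a compact analytic subset having an irreducible component in class $\cT$. Then $\Aut(X,Z)$ is strongly Jordan. In particular, the automorphism group of every variety in class $\cT$ is strongly Jordan.
\end{theorem}

It rests on two theorems with no K\"ahler assumption. If a group $\Gamma$ acts on a set $Y$, we say that $\Gamma$ is \emph{Jordan on $Y$} if the images $G|_Y$ of the finite subgroups $G\le\Gamma$ have abelian subgroups of uniformly bounded index. The first theorem replaces the hypothesis on $Z$ in \cite{MPZ22} by a necessary and sufficient one.

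\begin{theorem}\label{thm-sub}
Let $X$ be a variety and $Z\subseteq X$ any non-empty compact analytic subset. A subgroup $\Gamma\le\Aut(X,Z)$ is strongly Jordan if and only if it is Jordan on $Z$. In particular, $\Aut(X,Z)$ is strongly Jordan if $\Aut(Z)$ is Jordan.
\end{theorem}

\begin{theorem}\label{thm-fib}
Let $f\colon X\to Y$ be a surjective holomorphic map with connected fibres between compact complex manifolds. Let a group $\Gamma$ act on both by automorphisms, with $f$ equivariant. Assume that
\begin{enumerate}
\item the general fibre satisfies \textup{(L)}, or
\item the general fibre has a non-zero Chern number.
\end{enumerate}
If $\Gamma$ is Jordan on $Y$, then it is Jordan on $X$.
\end{theorem}

We also obtain a complete answer to \cite[Question 3.2]{MPZ22}. Write $\Aut(\cE\to Y)$ for the group of automorphisms of a vector bundle $\cE$ that send fibres linearly to fibres.

\begin{corollary}\label{cor-bundle}
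Let $\cE$ be a holomorphic vector bundle over a complex manifold $Y$ with $\Aut(Y)$ Jordan. If $Y$ is compact, then $\Aut(\cE\to Y)$ and $\Aut(\PP(\cE\oplus\cO))$ are strongly Jordan. If $Y$ is not compact, both groups can fail to be Jordan.
\end{corollary}

\par\vskip 1pc\noindent
{\bf Our method, compared with earlier ones.}

As in \cite{MPZ22}, we begin by linearizing along $Z$. There the normal bundle is compactified to a K\"ahler manifold. We use instead the finite-dimensional algebra of endomorphisms of the bundle to force all commutators into one fixed compact torus, and then bound them topologically (Proposition \ref{prop-torus}). The bound comes from differentiating the first vanishing power of a Chern class in a spectral sequence, a device that goes back to Blanchard \cite{Bla56}. Lifts of finite group actions to line bundles, and non-zero characteristic numbers, were used for the Jordan property by Mundet i Riera \cite{Mun18}.

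For Theorem \ref{thm-fib}(1), we assemble the torus from the centres of the groups $\Aut_0$ of the fibres. For Theorem \ref{thm-main}, we replace \eqref{eq-tower} by a tower that is invariant under a subgroup of finite index. The finiteness statement needed for this (Proposition \ref{prop-indep}) is suggested by the trichotomy in the model theory of compact complex spaces (cf.~\cite{PiS03}), but we prove it directly.

\vskip 2mm
We do not settle the problem for all compact complex manifolds, even in dimension three. Theorem \ref{thm-sub}, equivariant resolution and induction on dimension reduce it to the following case.

\begin{question}
Let $X$ be a compact complex manifold in which no non-empty proper analytic subset is $\Aut(X)$-invariant. Is $\Aut(X)$ Jordan?
\end{question}

\section{Preliminaries}

\begin{notation}
In an argument about a variable finite group $G$, \emph{bounded} means bounded independently of $G$, and to \emph{shrink} $G$ is to replace it by a subgroup of bounded index. The algebraic dimension of $X$ is denoted by $a(X)$. Fibres of a meromorphic map are fibres of its graph.
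\end{notation}

We use the following standard results freely.
\begin{itemize}
\item (Minkowski) The finite groups of automorphisms of a given finitely generated abelian group have bounded order.
\item (Mann--Su \cite{MS63}) The finite abelian groups acting faithfully on a given compact manifold have a bounded number of generators.
\item A compact variety has a resolution to which all its automorphisms lift \cite[Theorem 13.2]{BM97}.
\item Class $\cC$ is closed under subspaces, products, meromorphic images and generically finite covers (cf.~\cite{Fuj78}, \cite{Var89}). A smooth compact surface is in class $\cC$ if and only if it is K\"ahler, if and only if $b_1$ is even.
\end{itemize}

The first lemma follows from Cartan's linearization and the identity theorem.

\begin{lemma}\label{lem-cartan}
An automorphism of finite order of a variety is trivial if it fixes a point and acts trivially on the Zariski tangent space there.
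\end{lemma}

In particular, let $g$ be an automorphism of finite order of the total space of a submersion, covering the identity of the base. If $g$ is trivial on one fibre, then its differential along that fibre is unipotent of finite order, so $g=\id$.

\begin{lemma}\label{lem-comm}
Let $G$ be a finite group with $|[G,G]|\le c$ whose abelian subgroups are generated by $r$ elements. Then $G$ has an abelian subgroup of index at most $c^r$.
\end{lemma}

\begin{proof}
A maximal abelian subgroup is the intersection of the centralizers of its $r$ generators. Each generator has at most $c$ conjugates.
\end{proof}

The next proposition is the source of all our bounds.

\begin{proposition}\label{prop-torus}
Let a torus $T=U(1)^s$ act smoothly and freely on a real manifold $P$ with $H^*(P,\Z)$ finitely generated. There is a constant $C$ such that every finite group $G$ of diffeomorphisms of $P$ normalizing $T$ has a subgroup $G'$ with
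$$[G:G']\le C\quad\text{and}\quad |[G',G']\cap T|\le C.$$
\end{proposition}

\begin{proof}
Put $M=P/T$. This is a manifold, and the spectral sequence of $P\to M\to BT$ shows that $H^*(M,\Z)$ is finitely generated. Let $e\ge1$ annihilate its torsion. By Minkowski's theorem, we may shrink $G$ so that it centralizes $T$ and acts trivially on $H^*(M,\Z)$.

Fix a character $\chi\in\Hom(T,U(1))=H^2(BT,\Z)$, with image $c\in H^2(M,\Z)$. Let $k\ge1$ be the least integer such that $c^k$ is torsion. Choose a homomorphism $\lambda\colon H^{2k-2}(M,\Z)\to\Z$ with $m:=\lambda(c^{k-1})>0$. The integer $N:=e^2km$ does not depend on $G$. We claim that $\chi^N$ extends to a character of the compact Lie group $K:=GT$.

Let $A=K/T$. The map $EK\times_KP\to BK$ is a map of fibrations over $BA$, given on fibres by $M\to BT$. In the Serre spectral sequence of $BK\to BA$ we have $d_2\chi=0$; put $\alpha:=d_3\chi\in H^3(A,\Z)$. By naturality, in the spectral sequence
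$$E_2^{p,q}=H^p(A,H^q(M,\Z))$$
we have $d_2c=0$, and $d_3c$ is the image of $\alpha$. Since $ec^k=0$, the Leibniz rule gives $ek\,\alpha c^{k-1}=0$ in $E_3^{3,2k-2}$. So on the second page this element lies in the image under $d_2$ of
$$E_2^{1,2k-1}=\Hom(A,H^{2k-1}(M,\Z)).$$
This group is killed by $e$, as $A$ is finite. Hence $e^2k\,\alpha c^{k-1}=0$ in $H^3(A,H^{2k-2}(M,\Z))$. Applying $\lambda$ to the coefficients, we get $N\alpha=0$.

Thus the class of $\chi^N$ survives in the first spectral sequence, and comes from $H^2(BK,\Z)=\Hom(K,U(1))$. This proves the claim. Consequently $\chi^N$ is trivial on $[G,G]\cap T$. We conclude by letting $\chi$ run through a basis of the character group.
\end{proof}

\section{Vector bundles, and proof of Theorem \ref{thm-sub}}

\begin{theorem}\label{thm-sheaf}
Let a group $\Gamma$ act on a compact variety $Y$, and let $\cF$ be a $\Gamma$-linearized coherent sheaf. Let $\cE$ be the vector bundle defined by $\cF$ over the open set $Y'$ where $Y$ is smooth and $\cF$ is locally free. If $\Gamma$ is Jordan on $Y$, then it is Jordan on $\cE$. Moreover, the finite abelian subgroups of $\Gamma|_{\cE}$ have a bounded number of generators.
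\end{theorem}

\begin{proof}
Let $r$ be the rank of $\cE$. The closure of $Y'$ in the Grassmannian of rank $r$ quotients of $\cF$ is a compact variety on which $\Gamma$ acts, and the tautological quotient extends $\cE$ equivariantly. After an equivariant resolution, we may therefore assume that $Y'=Y$. The group $\Gamma|_\cE$ then acts faithfully on the compact manifold $\PP(\cE\oplus\cO)$, so Mann--Su gives the last assertion.

We may assume $r>0$. The algebra $R=H^0(Y,\mathcal{E}nd\,\cE)$ is finite-dimensional, and $\Gamma$ acts on it by conjugation. Its centre is a product of local Artinian $\C$-algebras, with primitive idempotents $e_1,\dots,e_s$. Hence every central unit of finite order belongs to
$$T:=\{t_1e_1+\dots+t_se_s \mid |t_1|=\dots=|t_s|=1\}.$$
The group $\Gamma$ permutes the $e_i$. So it normalizes $T$ and preserves the dense open set
$$P:=\{v\in\cE\mid e_iv\ne0\text{ for all }i\}.$$
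The torus $T$ acts freely on $P$. Also $P$ is connected, and it retracts onto the fibre product of the sphere bundles of the $e_i\cE$, a compact manifold.

Let $G$ be the image in $\Aut(\cE\to Y)$ of a finite subgroup of $\Gamma$. By the hypothesis and Jordan's theorem for $\GL(R)$, we may shrink $G$ so that $G|_Y$ and $G|_R$ are abelian. An element of $[G,G]$ then lies in $R$, is central there, and has finite order. Thus $[G,G]\subseteq T$. By Proposition \ref{prop-torus}, $[G,G]$ has bounded order after shrinking $G$ again. Now apply Lemma \ref{lem-comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sub}]
A Jordan group is clearly Jordan on $Z$. For the converse, we pass to a subgroup of finite index and assume that $Z$ is irreducible. The fibre of $\cF=\Omega^1_X|_Z$ at a point $z$ is the Zariski cotangent space of $X$ at $z$. By Lemma \ref{lem-cartan}, every finite subgroup of $\Gamma$ acts faithfully on the corresponding bundle $\cE$. So Theorem \ref{thm-sheaf} gives the result.
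\end{proof}

The compactness of $Z$ is essential. The following example adapts the theta group constructions of Zarhin \cite{Zar14} and of Csik\'os, Pyber and Szab\'o \cite{CPS}.

\begin{example}\label{ex}
Let $U=\{(u,v)\in\C^2\mid |\operatorname{Im}u|<1,\ |\operatorname{Im}v|<1\}$ and $Y=U/\Z^2$. This is a product of two annuli, so $\Aut(Y)$ is a compact Lie group and is strongly Jordan. On $U\times\C$ consider
$$\sigma(u,v,t)=(u+\tfrac1n,v,e^{2\pi iv}t),\qquad \tau(u,v,t)=(u,v+\tfrac1n,t).$$
Their commutator multiplies $t$ by a primitive $n$-th root of unity, and $\sigma^n,\tau^n$ are central in $\langle\sigma,\tau\rangle$. Hence the Heisenberg group $H_n$ of order $n^3$ acts faithfully on the line bundle $L_n=(U\times\C)/\langle\sigma^n,\tau^n\rangle$ over $Y$.

The bundle $L_n\oplus L_n^{-1}$ is topologically trivial, since $Y$ retracts onto a real $2$-torus. By Grauert's Oka principle it is holomorphically trivial. So $\Aut(\cO^{\oplus2}\to Y)$ contains every $H_n$. Abelian subgroups of $H_n$ have index at least $n$. Therefore $\Aut(\cO^{\oplus2}\to Y)$ is not Jordan, and neither are the groups $\Aut(Y\times\C^2,Y\times\{0\})$ and $\Aut(Y\times\PP^2)$ containing it.
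\end{example}

\section{Fibrations, and proof of Theorem \ref{thm-fib}}

By a \emph{tensor bundle} on $F$ we mean a tensor product of exterior powers of $\Omega^1_F$.

\begin{lemma}\label{lem-chern}
Let $F$ be a compact complex manifold with a non-zero Chern number. There is a finite set $\mathcal V$ of tensor bundles such that every finite subgroup of $\Aut(F)$ acts faithfully on $\bigoplus_{V\in\mathcal V}H^*(F,V)$.
\end{lemma}

\begin{proof}
Let $n=\dim F$ and $\Omega=\Omega^1_F$, with Chern roots $x_1,\dots,x_n$. The $i$-th elementary symmetric function of the $e^{x_j}-1$ is the Chern character of an integral combination of exterior powers of $\Omega$, and its lowest term is $c_i(\Omega)$. Taking products, we obtain an integral combination $W$ of tensor bundles such that $\operatorname{ch}(W)$ is concentrated in top degree and $\int_F\operatorname{ch}(W)\ne0$. Choose $b\ge\dim H^*(F,\mathbb F_p)$ for all primes $p$. Let $\mathcal V$ consist of the tensor bundles occurring in $W\otimes\Omega^{\otimes j}$ for $0\le j\le b(n+1)$.

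Suppose that an automorphism $g$ of prime order acts trivially on $H^*(F,V)$ for all $V\in\mathcal V$. By Smith's inequality, its fixed locus has $l\le b$ components $C_1,\dots,C_l$. Let $t_j$ be the trace of $g$ on the fibres of $\Omega|_{C_j}$. Lemma \ref{lem-cartan} gives $t_j\ne n$. Consider the complex linear combination of members of $\mathcal V$ given by
$$W'=W\cdot\prod_{j=1}^l(\Omega-t_j)^{n+1}.$$
The equivariant Chern character at $g$ of $(\Omega-t_j)|_{C_j}$ has no constant term. So that of $W'|_{C_j}$ vanishes for every $j$. By the holomorphic Lefschetz formula \cite[\S4]{AS68}, the Lefschetz number of $g$ on $W'$ is zero. But $g$ acts trivially on cohomology, so by Riemann--Roch this number equals
$$\chi(F,W')=\prod_j(n-t_j)^{n+1}\int_F\operatorname{ch}(W)\neq0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fib}]
Write $F_y=f^{-1}(y)$. Let $G$ be the image in $\Aut(X)$ of a finite subgroup of $\Gamma$.

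In case (2), the same tensor constructions $\mathcal V$ serve for all smooth fibres in Lemma \ref{lem-chern}. Apply them to $\Omega^1_{X/Y}$, and let $\cF$ be the sum of all direct images $R^qf_*$ of the resulting sheaves. This is a $\Gamma$-linearized coherent sheaf whose fibre at a general $y$ is $\bigoplus_V H^*(F_y,V)$. So $G$ acts faithfully on the associated vector bundle, and Theorem \ref{thm-sheaf} applies.

Now assume (1). Put $\fa=f_*T_{X/Y}$, where $T_{X/Y}=\ker df$. There is a non-empty Zariski open set $Y^\circ\subseteq Y$ over which:
\begin{itemize}
\item $f$ is smooth and all its fibres satisfy (L);
\item $\fa$ is a vector bundle with fibres the Lie algebras $\fa_y=H^0(F_y,T_{F_y})$;
\item the centres of the $\fa_y$ form a subbundle $\fz$.
\end{itemize}
Taking the union of its translates, we may assume that $Y^\circ$ is $\Gamma$-invariant. Put $X^\circ=f^{-1}(Y^\circ)$.

Let $\Sigma$ be the set of elements of finite order in $\Gamma|_X$ which act trivially on $Y$ and on $\fa|_{Y^\circ}$. For $y\in Y^\circ$, let $T_y$ be the maximal compact real torus in the centre of $\Aut_0(F_y)$. Every $g\in\Sigma$ centralizes $\Aut_0(F_y)$. The centre of a connected Lie group is the product of a compact torus, a vector group and a finitely generated abelian group. Together with (L), this gives an integer $N_y\geq 1$ such that
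\begin{equation}\label{eq-power}
g^{N_y}|_{F_y}\in T_y\quad\text{for all }g\in\Sigma .
\end{equation}

\vskip 2mm\noindent
\textbf{Step 1.} \emph{Each $y\in Y^\circ$ has a connected neighbourhood $U_y$ such that the action of $T_y$ on $F_y$ extends to a smooth action $\rho_y$ on $f^{-1}(U_y)$ by automorphisms over $U_y$. If $g\in\Sigma$ and $g|_{F_y}=t\in T_y$, then $g=\rho_y(t)$ on $f^{-1}(U_y)$.}

The automorphisms of the fibres form a complex space $\mathcal A\to Y^\circ$, open in the relative Douady space of $X^\circ\times_{Y^\circ}X^\circ$ \cite{Pou69}. Its fibre over $y$ has tangent space $\fa_y$ at the identity. So the embedding dimension of $\mathcal A$ at that point is at most $\dim Y+\dim\fa_y$. The fibrewise exponential $\exp\colon\fa|_{Y^\circ}\to\mathcal A$ is an immersion at $0\in\fa_y$, and its source is a manifold of this dimension. Hence it is a local isomorphism there.

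Choose a basis of the kernel of $\exp\colon\operatorname{Lie}(T_y)\to T_y$, and extend it to local holomorphic sections $v_1,\dots,v_s$ of $\fz$. Near $y$ we can write $\exp v_i=\exp w_i$, where $w_i$ is a section of $\fa$ vanishing at $y$. For $y'$ near $y$, the element $\exp w_i(y')$ is central in $\Aut_0(F_{y'})$. By the local injectivity of $\exp$, the vector $w_i(y')$ is fixed by $\operatorname{Ad}(h)$ for all $h$ near the identity. So $w_i$ is a section of $\fz$. The $v_i-w_i$ are therefore commuting vertical vector fields whose time-one flows are trivial. They define $\rho_y$.

If $g$ is as stated, it fixes these vector fields and so commutes with $\rho_y(t)$. Then $g\rho_y(t)^{-1}$ has finite order and is trivial on $F_y$. By the remark after Lemma \ref{lem-cartan}, it is trivial.

\vskip 2mm\noindent
\textbf{Step 2.} \emph{There are an integer $N\geq 1$ and a compact torus $T\le\Aut(X^\circ)$, acting smoothly over $Y^\circ$ and normalized by $\Gamma$, such that $g^N\in T$ for all $g\in\Sigma$.}

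Fix $o\in Y^\circ$, and let $D$ be the group generated by the $g^{N_o}$ with $g\in\Sigma$. It is normalized by $\Gamma$. By \eqref{eq-power} and Step 1, it acts on $f^{-1}(U_o)$ through $\rho_o$. The identity theorem then shows that restriction to $F_o$ embeds $D$ in the torsion subgroup $(\Q/\Z)^s$ of $T_o$. In particular $D\subseteq\Sigma$, and for each $m\ge 1$ the subgroup $D^m$ of $m$-th powers has finite index in $D$.

For every $y\in Y^\circ$, the subgroup $D^{N_y}$ acts on $f^{-1}(U_y)$ through the compact group $T_y$, again by \eqref{eq-power} and Step 1. Since $D^{N_y}$ has finite index, a diagonal argument shows that every sequence in $D$ has a subsequence which converges locally uniformly on $X^\circ$, together with its inverses. So the closure $\overline D$ of $D$ in $\Aut(X^\circ)$ is compact. It still acts on $f^{-1}(U_o)$ through $\rho_o$, and hence is isomorphic to a closed subgroup of $T_o$.

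Let $T$ be the neutral component of $\overline D$, and put $N=N_o[\overline D:T]$. For each $y$, the closure of $D^{N_y}$ contains $T$. So $T$ acts on $f^{-1}(U_y)$ through a continuous homomorphism to $T_y$, and its action is smooth.

\vskip 2mm\noindent
\textbf{Step 3.} \emph{End of the proof.}

Let $P\subseteq X^\circ$ be the set on which $T$ acts freely. It is $\Gamma$-invariant. A $T$-invariant Ehresmann connection makes $X^\circ\to Y^\circ$ equivariantly locally trivial. So $P$ is a fibre bundle over $Y^\circ$ with fibre $P\cap F_o$. The action of $T$ on the compact manifold $F_o$ is faithful and has finitely many isotropy groups. Hence $P\cap F_o$, like $Y^\circ$, is the complement of a proper analytic subset in a compact complex manifold. Both are thus connected and homotopy equivalent to finite complexes. It follows that $P$ is connected, open and dense in $X$, and that $H^*(P,\Z)$ is finitely generated.

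By Theorem \ref{thm-sheaf} applied to $\fa$, we may shrink $G$ so that $K:=[G,G]\subseteq\Sigma$. By Proposition \ref{prop-torus}, we may further assume that $K\cap T$ has bounded order. The group $K$ acts faithfully on $F_o$. Its subgroup $K_0=K\cap\Aut_0(F_o)$ has bounded index by (L). Being central in $\Aut_0(F_o)$, the group $K_0$ is abelian, so it has a bounded number of generators. Its $N$-th powers lie in $K\cap T$. Therefore $|K_0|$ and $|K|$ are bounded. Lemma \ref{lem-comm} and Mann--Su finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-bundle}]
The non-compact case is Example \ref{ex}. Let $Y$ be compact. Theorem \ref{thm-sheaf} deals with $\Aut(\cE\to Y)$. Let $\pi\colon X=\PP(\cE\oplus\cO)\to Y$ be the projection. By Minkowski and Mann--Su, it suffices to show that the kernel $\Gamma$ of the action of $\Aut(X)$ on $H^2(X,\Z)$ is Jordan.

Let $g\in\Gamma$, let $\ell$ be a line in a fibre of $\pi$, and put $u=\pi\circ g|_\ell$. The bundle $u^*T_Y$ is a quotient of $g^*T_X|_\ell\cong T_X|_\ell$, so it is globally generated. Its degree is $g^*\pi^*c_1(Y)\cdot\ell=\pi^*c_1(Y)\cdot\ell=0$. Hence it is trivial, and $du\colon\cO_\ell(2)\to u^*T_Y$ vanishes. Thus $\Gamma$ permutes the fibres of $\pi$ and acts on $Y$. Now apply Theorem \ref{thm-fib}.
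\end{proof}

\section{Two lemmas on surfaces}

We recall some facts about a smooth compact non-K\"ahler surface $S$; the general reference is \cite{BHPV}.
\begin{enumerate}
\item[(S1)] We have $a(S)\le1$. If $a(S)=0$, then $S$ has finitely many curves. If $a(S)=1$, then the algebraic reduction is an elliptic fibration $S\to B$ which contracts every curve.
\item[(S2)] If $S$ is minimal and $a(S)=1$, then an elliptic curve $E$ acts on $S$ with the reduced fibres as orbits. After a finite base change and normalization, $S\to B$ becomes a principal $E$-bundle (cf.~\cite[Chapter 3]{Bri96}, \cite{OVV}).
\item[(S3)] If $c_2(S)=0$, then $S$ is minimal. It is a Hopf surface, an Inoue surface, or an elliptic surface with $\kappa(S)\ge0$. This uses Bogomolov's theorem on class VII surfaces with $b_2=0$; see \cite{Tel94}.
\item[(S4)] If $S$ is minimal, its bimeromorphic self-maps are automorphisms \cite[Proposition 3.5]{PS21}. If moreover $\Aut_0(S)$ has an open orbit, then $S$ is a Hopf surface \cite{Pot69}.
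\item[(S5)] A Hopf surface contains a curve, but no rational curve. An Inoue surface contains no curve.
\end{enumerate}

The first lemma is close to known descriptions of automorphism groups of surfaces. We include a proof in the form we need.

\begin{lemma}\label{lem-surf}
Every smooth compact complex surface $S$ with $c_2(S)=0$ satisfies \textup{(L)}.
\end{lemma}

\begin{proof}
Manifolds in class $\cC$ satisfy (L), so we only need to go through (S3). Let $G\le\Aut(S)$ be finite.

\emph{Hopf surfaces.} Here $S=(\C^2\setminus\{0\})/\pi$, and $\pi$ contains a central contraction $\gamma$ generating a subgroup of finite index. By Hartogs' theorem, automorphisms of $S$ lift to $\Aut(\C^2,0)$. As $\Out(\pi)$ is finite, the centralizer of $\pi$ maps onto a subgroup of finite index in $\Aut(S)$. By the Poincar\'e--Dulac theorem, the centralizer of $\gamma$ is a linear algebraic group. It contains $\pi$, so the centralizer of $\pi$ is also algebraic. Thus $\Aut(S)$ has finitely many components.

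\emph{Inoue surfaces.} Here $S=(\mathbb H\times\C)/\pi$, where $\pi$ is a polycyclic group of affine maps $(w,z)\mapsto(\alpha w+\beta,\lambda z+\ell(w))$. Its image in $\Aut(\mathbb H)$ contains a non-trivial dilation and a non-trivial translation \cite{Ino74}. The outer automorphism group of a polycyclic group embeds in some $\GL_n(\Z)$ \cite{Weh94}. So after shrinking $G$, each $g\in G$ has a lift $\tilde g$ commuting with $\pi$.

By Liouville's theorem, $\tilde g(w,z)=(\mu(w),p(w)z+q(w))$. Commutation with $\pi$ forces $\mu=\id$, and then $p$ is $\pi$-invariant and hence constant. If $p\ne1$, the fixed locus of $g$ contains a curve and is not all of $S$, contrary to (S5). So $p=1$, and $\tilde g$ is the time-one flow of the $\pi$-invariant vector field $q(w)\partial_z$. Hence $g\in\Aut_0(S)$.

\emph{Elliptic surfaces with $\kappa\ge0$.} For a primary Kodaira surface, the group $\Aut(S)/\Aut_0(S)$ is finitely generated and virtually abelian \cite[Theorem 2.9]{Cat}, which gives (L). In the remaining cases, the canonical bundle formula shows that $2g(B)-2+\nu>0$, where $\nu$ is the number of multiple fibres. So $\Aut(S)|_B$ is finite. After shrinking, $G$ acts trivially on $B$ and by translations on the smooth fibres. Each of these translations is a torsion point of $E$, and is constant in the family by continuity. Thus $G\le E\le\Aut_0(S)$.
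\end{proof}

The second lemma says that non-K\"ahler surfaces carry nothing resembling the graph of a group law.

\begin{lemma}\label{lem-three}
Let $S_1,S_2,S_3$ be smooth compact non-K\"ahler surfaces. No four-dimensional subvariety $R\subseteq S_1\times S_2\times S_3$ maps onto $S_i\times S_j$ for all $i<j$.
\end{lemma}

\begin{proof}
Suppose that $R$ exists. A component of a general fibre of $R\to S_3$ is generically finite over both $S_1$ and $S_2$. By symmetry, all the $a(S_i)$ are equal. We are free to replace each $S_i$ by a smooth bimeromorphic model or generically finite cover, and $R$ by a dominating component of its preimage.

\vskip 2mm\noindent
\textbf{Case 1: $a(S_i)=1$.}
By (S2), we may assume that $S_i\to B_i$ is a principal bundle under $E_i=\C/\Lambda_i$. Its Chern class $\lambda_i\in H^2(B_i,\Lambda_i)=\Lambda_i$ is non-zero, because $b_1(S_i)$ is odd.

As $a(R)=a(S_1\times S_2)=2$, the image of $R$ in $B_1\times B_2\times B_3$ is a surface. It maps onto each $B_i\times B_j$. Let $B$ be a resolution of it, and $h_i\in H^2(B,\R)$ the pullback of the class of a point of $B_i$. Then $h_i^2=0$ and $h_ih_j>0$ for $i\ne j$. The Gram determinant is $2(h_1h_2)(h_1h_3)(h_2h_3)\ne0$, so the $h_i$ are linearly independent.

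Pull back $S_1\times S_2\times S_3$ to a principal bundle $M\to B$ under $A=E_1\times E_2\times E_3$. The strict transform of $R$ is a divisor in $M$ which cuts a non-zero effective divisor on the general fibre. The class $\eta\in H^2(A,\R)$ of the latter is a non-zero alternating form of type $(1,1)$ on $\C^3$. As $\eta$ extends to $M$, in the Leray spectral sequence we have
$$0=d_2\eta=\pm\sum_i h_i\otimes\eta(\lambda_i,\cdot)\in H^2(B,\R)\otimes H^1(A,\R).$$
So the kernel of $\eta$ contains the three $\lambda_i$, which form a complex basis of $\C^3$. The kernel of a $(1,1)$-form is a complex subspace. Hence $\eta=0$, a contradiction.

\vskip 2mm\noindent
\textbf{Case 2: $a(S_i)=0$.}
Let $S_i^\circ$ be the complement of the finitely many curves in $S_i$. By this finiteness, every prime divisor of $S_1\times S_2$ has the form $C\times S_2$ or $S_1\times C$. By purity of the branch locus, the normalized Stein factorization of $R\to S_1\times S_2$ is \'etale over $S_1^\circ\times S_2^\circ$.

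A subgroup of finite index in $\pi_1(S_1^\circ)\times\pi_1(S_2^\circ)$ contains a product of subgroups of finite index. The corresponding covers of $S_1^\circ$ and $S_2^\circ$ extend to finite covers of $S_1$ and $S_2$, by the theorem of Grauert and Remmert. Replace $S_1,S_2$ by smooth minimal models of these covers, leaving $S_3$ unchanged. We obtain a meromorphic map
$$\varphi\colon S_1\times S_2\dto S_3$$
such that $\varphi_p:=\varphi(\cdot,p)$ and $\varphi(x,\cdot)$ are dominant for general $p$ and $x$.

We claim that $S_1$ is now a Hopf surface. For general $p$, the Stein factorization of $\varphi_p$ is a normal cover of $S_3$ of fixed degree, \'etale over $S_3^\circ$. There are finitely many such covers, since $\pi_1(S_3^\circ)$ is finitely generated. By (S4), there are thus a non-meagre set $\Pi\subseteq S_2$ and $p_0\in\Pi$ such that
$$\varphi_p=\varphi_{p_0}\circ\psi_p,\qquad\psi_p\in\Aut(S_1),$$
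for all $p\in\Pi$. Fix a general $x$. The map $\varphi(x,\cdot)$ is locally biholomorphic on a dense open set, so the points $\varphi(x,p)=\varphi_{p_0}(\psi_p(x))$ form a non-meagre subset of $S_3$. The orbit $\Aut(S_1)x$ is a countable union of orbits of $\Aut_0(S_1)$, so one of these has dimension two. The claim follows from (S4).

By symmetry, $S_3$ is also dominated by a Hopf surface. We may therefore assume from the outset that $S_3$ is a Hopf surface, and construct $\varphi$ as above. Since $S_3$ has no rational curve, $\varphi$ is holomorphic. By homotopy invariance of the degree, \emph{all} the maps $\varphi(\cdot,p)$ and $\varphi(x,\cdot)$ are surjective. But the preimage of a curve of $S_3$ is a non-empty divisor, so it contains some $C\times S_2$ or $S_1\times C$. This contradicts the surjectivity.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\begin{notation}
Fix a compact complex manifold $Z$. A \emph{quotient} is a dominant meromorphic map $Z\dto W$ to a compact variety, up to bimeromorphic change of $W$. The group $\Aut(Z)$ acts on the set of quotients.
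\begin{enumerate}
\item We write $Y\le W$ if $Z\dto Y$ factors meromorphically through $W$. The \emph{join} $W\vee W'$ is the image of $Z$ in $W\times W'$.
\item A \emph{fibration} is a quotient with irreducible general fibre. Stein factorization associates to a quotient $W$ a fibration $\overline W\ge W$ of the same dimension. If $W$ is a fibration and $\dim(W\vee W')=\dim W$, then $W'\le W$.
\item For $Y\le W$, we say that $W$ is \emph{of type $\cC$ over $Y$} if the general fibre of $W\dto Y$ is in class $\cC$. This does not depend on the models, and it holds if $\dim W\le\dim Y+1$. By the closure properties of class $\cC$, it is preserved by joins and by passing to $\overline W$.
\end{enumerate}
\end{notation}

We shall use the following consequence of Hironaka's flattening theorem \cite{Hir75}. If $W,W'$ are compact varieties and a subvariety $V\subseteq W\times W'$ maps onto $W$, then $w\mapsto V_w$ defines a meromorphic map from $W$ onto a compact subvariety of the Douady space of $W'$.

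\begin{proposition}\label{prop-indep}
Let $Y$ be a fibration of $Z$. Suppose that no quotient of dimension greater than $\dim Y$ is of type $\cC$ over $Y$. If $W_1,\dots,W_k\ge Y$ are distinct fibrations of dimension $\dim Y+2$, then
$$\dim(W_1\vee\dots\vee W_k)=\dim Y+2k.$$
In particular, there are only finitely many such fibrations.
\end{proposition}

\begin{proof}
Take a counterexample with $k$ minimal; then $k\ge2$. Choose smooth models with each $W_i\to Y$ holomorphic, and let $V\subseteq W_1\times\dots\times W_k$ be the join. Fix a general $y\in Y$, and let $S_i$ be the fibre of $W_i$ over $y$. It is a smooth connected surface. It is not K\"ahler: otherwise all smooth fibres would have even $b_1$, and $W_i$ would be of type $\cC$ over $Y$.

The fibre $V_y$ is a proper irreducible subvariety of $S_1\times\dots\times S_k$. By minimality, it maps onto the product of any $k-1$ factors. So its codimension is one or two.

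Suppose that the codimension is one, and put $S'=S_2\times\dots\times S_k$. The general fibres of $V_y\to S'$ are curves whose union is dense in $S_1$. By (S1), they are contracted by an elliptic fibration $S_1\to B$. The image of $V_y$ in $B\times S'$ thus has dimension $\dim V_y-1$, and $V_y$ is a component of the preimage of this image. Hence, for general $x\in S_1$, the divisor $V_x\subseteq S'$ depends only on the image of $x$ in $B$. It does vary, since $V_y$ maps onto $S'$. Let $Q$ be the image of $W_1$ under the meromorphic map $x\mapsto V_x$ to the Douady space of $W_2\times\dots\times W_k$. We have shown that $\dim(Q\vee Y)=\dim Y+1$. So $Q\vee Y$ is of type $\cC$ over $Y$, contrary to the hypothesis.

Suppose that the codimension is two. Then $V_y$ is generically finite over the product of any $k-1$ factors. If $k=2$, then $\dim V=\dim W_1=\dim W_2$, which forces $W_1=W_2$. If $k\ge3$, a component of a general fibre of $V_y\to S_4\times\dots\times S_k$ contradicts Lemma \ref{lem-three}.
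\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Passing to a subgroup of finite index, we may assume that $Z$ is irreducible and in class $\cT$. By Theorem \ref{thm-sub}, it suffices to show that $\Aut(Z)$ is Jordan. By equivariant resolution, we may assume that $Z$ is smooth.

Call a fibration $Y$ of $Z$ \emph{good} if some subgroup $\Gamma\le\Aut(Z)$ of finite index acts by automorphisms on a smooth model of $Y$, with $Z\dto Y$ equivariant, and is Jordan on that model. The point is good. Choose a good $Y$ of maximal dimension, together with such a group $\Gamma$ and such a model. If $\dim Y=\dim Z$, then $Z\dto Y$ is bimeromorphic and we are done. Assume that $\dim Y<\dim Z$.

\vskip 2mm\noindent
\textbf{Step A.} \emph{After replacing $\Gamma$ by a subgroup of finite index, there is a $\Gamma$-invariant fibration $W\ge Y$ with $\dim W>\dim Y$, which is of type $\cC$ over $Y$ or has dimension $\dim Y+2$.}

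Suppose first that some quotient of dimension greater than $\dim Y$ is of type $\cC$ over $Y$. Choose such a quotient $W$ of maximal dimension, and replace it by $\overline W$. For $\gamma\in\Gamma$, the join $W\vee\gamma W$ is again of type $\cC$ over $Y$, so it has dimension $\dim W$. Hence $\gamma W=W$.

Suppose now that there is no such quotient. In \eqref{eq-tower}, let $i$ be the least index with $Z_i\not\le Y$, and put $W=\overline{Y\vee Z_i}$. Then $\dim W>\dim Y$. Since $Z_{i-1}\le Y$, the general fibre of $Y\vee Z_i\to Y$ is a subspace of a general fibre of $Z_i\dto Z_{i-1}$. As $W$ is not of type $\cC$ over $Y$, the definition of class $\cT$ gives $\dim W=\dim Y+2$. By Proposition \ref{prop-indep}, the $\Gamma$-orbit of $W$ is finite. We replace $\Gamma$ by the stabilizer of $W$.

\vskip 2mm\noindent
\textbf{Step B.} \emph{The fibration $W$ is good.}

Sending a general point of $W$ to its fibre maps $W$ bimeromorphically onto a compact subvariety $W^*$ of the Douady space of $Z$. The group $\Gamma$ acts on this Douady space by automorphisms, and it preserves $W^*$ because $W$ is invariant. Let $\widetilde W$ be an equivariant resolution of the graph of $W^*\dto Y$. Then $\widetilde W\to Y$ is an equivariant holomorphic surjection with connected fibres.

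If $W$ is of type $\cC$ over $Y$, the general fibre satisfies (L) by \cite[Corollary 1.4]{JM}. Otherwise the smooth fibres are surfaces, all with the same $c_2$. Either $c_2\ne0$, or they all satisfy (L) by Lemma \ref{lem-surf}. In every case Theorem \ref{thm-fib} shows that $\Gamma$ is Jordan on $\widetilde W$.

\vskip 2mm
Thus $W$ is good and $\dim W>\dim Y$. This contradicts the choice of $Y$ and completes the proof.
\end{proof}

\end{document}
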